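\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry,amssymb,amsthm,amsmath,parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\mC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Tubes and Deep Sigmoid Networks]{Tubular Neighbourhoods of Deep Sigmoid Networks with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the probability that a random input lies near the decision boundary of a sigmoid network of any fixed depth, after a small random perturbation of the biases. The bounds are polynomial in the widths $n_1,\dots,n_\ell$ and in the input dimension $n$, and they hold for real weights of any size. Outside an exponentially small set of biases, the condition-number tail is at most $n(n_1\cdots n_\ell)^2/t$ up to logarithmic factors. If these factors may depend on the size of the weights, the exponent $2$ drops to the optimal value $1$. Without perturbation, a tail bound $K/t$ with $K$ polynomial in the widths is false for three hidden layers. We also prove the bound conjectured by Lezeau and Lotz, up to logarithmic factors, for all fibres of the Gauss map outside an exponentially small set of levels and directions.
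\end{abstract}

\maketitle

\section{Introduction}
A classifier $F\colon\R^n\to\R^m$ can change its prediction only on the set $\Sigma$ where the largest score is attained twice. The volume of a thin neighbourhood of $\Sigma$ therefore measures how many inputs have an unstable label. It also controls the tail of the condition number
\[
\mC_p(x)=\frac{\|x-p\|}{\dist(x,\Sigma)}.
\]

For sigmoid networks with regular score differences, Lezeau and Lotz~\cite{LL} proved $\prob\{\mC_p(X)>t\}\le K/t$, where $X$ is Gaussian or uniform in a ball, with centre $p$. Their constant $K$ depends only on the architecture, but for $h$ hidden units it contains Khovanskii's factor $2^{h(h-1)/2}$. They reduced it to $O(h^n)$ for one hidden layer with rational weights whose numerators, over a common denominator, are bounded. They asked for polynomial bounds at greater depth. We determine when a bound that ignores the weights can be polynomial in the widths: this fails in the worst case, and it holds at every fixed depth once the biases are slightly perturbed.

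Fix a network with hidden widths $n_1,\dots,n_\ell$ and arbitrary real weights and biases, and put $w=\max\{n_1,\dots,n_\ell,m\}$. Add to each bias an independent number uniform in $[-\delta,\delta]$, where $0<\delta\le1$. The weights are left unchanged. Our main result, Theorem~\ref{thm:main}, has the following consequence (Corollary~\ref{cor:condition}). For any $\Lambda\ge\max\{2,\log(w/\delta)\}$, with probability at least $1-\e^{-\Lambda}$ the perturbed network satisfies
\begin{equation}\label{eq:intro-main}
\prob_X\{\mC_p(X)>t\}\le\binom m2(\Lambda+\log t)^{c(\ell)}\,
\frac{n\,(n_1\cdots n_\ell)^2}{t}\qquad\text{for all }t\ge1.
\end{equation}
Both $\delta$ and the exceptional probability can thus be exponentially small in $w$ while the bound stays polynomial in $w$. No rationality or regularity is assumed, and $n$ no longer appears in an exponent. If the weights are at most $\e^\Lambda$ in absolute value, the square in~\eqref{eq:intro-main} can be removed. The remaining product $n_1\cdots n_\ell$ cannot be improved (Proposition~\ref{prop:sharp}).

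Averaging over the biases gives a bound with no logarithm of $t$:
\begin{equation}\label{eq:intro-average}
\prob\{\mC_p(X)>t\}\le\binom m2\frac{2\sqrt n}{t}
\prod_{k=1}^\ell\frac{C_0\,n_k^2\log(2n_k+2)}{\delta},
\end{equation}
with $C_0$ absolute. The tube estimate behind it, Theorem~\ref{thm:average}, applies to every input distribution that does not concentrate near a hyperplane. In contrast, unperturbed networks with one input and three hidden layers can change sign superpolynomially often (Theorem~\ref{thm:worst}).

Large weights are the main obstacle to these estimates. A saturated unit cannot be replaced by a constant, because the next layer may amplify its exponentially small tail by any factor, and this can happen again in every layer. We compare the tails with one another instead. The logarithm of the ratio of two tails is essentially an affine function of the \emph{previous} layer, and random biases make it unlikely that the largest tail is cancelled. A question about one linear combination of $N$ units is thereby reduced to the same question about $O(N^2)$ linear combinations one layer earlier.

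For hidden weights with bounded numerators, it is conjectured in~\cite[\S4.2]{LL} that every regular fibre of the Gauss map of a regular level set has $O((n_1\cdots n_\ell)^n)$ points. Theorem~\ref{thm:gauss} proves this up to a power of $\Lambda$, outside a set of levels and directions of measure $\e^{-\Lambda}$. We do not settle the conjecture for the remaining fibres.

\subsection{Previous and related work}
Bounds for deep sigmoid networks that are uniform in the weights have been derived from Khovanskii's theory~\cite{Kh}. They concern the VC dimension~\cite{KM}, Betti numbers~\cite{BS,Gh} and tubes~\cite{LL}, and the geometric counts involved are exponential in the number of units. Polynomial zero bounds were recently found for sums of real powers of polynomials~\cite{BKLNZ}.

Hanin and Rolnick~\cite{HR} and Tseran and Mont\'ufar~\cite{TM} use random biases to bound distances to region boundaries and decision boundaries of piecewise linear networks. Their constants involve gradient moments, and so depend on the weights. Closest in spirit to~\eqref{eq:intro-average} is the theorem of Briquel and B\"urgisser~\cite{BB}: a sum of products of sparse polynomials with centred Gaussian coefficients has polynomially many real zeros on average, whatever the exponents. The corresponding worst-case statement is Koiran's real $\tau$-conjecture~\cite{Ko}. It is disproved in the recent preprint~\cite{tau}, through an implication due to Hrube\v s~\cite{Hr}. Theorem~\ref{thm:worst} is deduced from that disproof, and none of our other results depends on it.

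Our perturbation model is that of smoothed analysis~\cite{ST,BCL}, and discarding an exponentially small set follows Amelunxen and Lotz~\cite{AL}. Comparing dominant exponentials is the standard way to relate an amoeba to a tropical hypersurface~\cite{AKNR}. Lemma~\ref{lem:scales} adapts a lemma of Goemans and its proof, as presented in~\cite{Ra}. Counting polynomial pieces layer by layer goes back to Bartlett, Maiorov and Meir~\cite{BMM}. For weights at most $\e^\Lambda$, our proofs combine that method with ordinary polynomial approximation. The treatment of unbounded weights is the main new ingredient.

\subsection{Structure of the paper}
Section~\ref{sec:layer} compares the zero set of a single perturbed layer with a family of hyperplanes. Section~\ref{sec:trees} gives a tube estimate for algebraic decision trees. Section~\ref{sec:deep} contains the results on deep networks, including the lower bounds and the Gauss map. Section~\ref{sec:robustness} passes to condition numbers, and Section~\ref{sec:conclusions} lists open questions.

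\subsection{Notation and conventions}
Let $\sigma(z)=(1+\e^{-z})^{-1}$, applied coordinatewise to vectors. A network is given by $h^0(x)=x\in\R^n$ and
\[
v^k=A^kh^{k-1}+b^k,\quad h^k=\sigma(v^k+\xi^k)\in\R^{n_k}\quad(1\le k\le\ell),
\qquad F=A^{\ell+1}h^\ell+b^{\ell+1}+\xi^{\ell+1}.
\]
The real matrices $A^k$ and vectors $b^k$ are fixed. The entries of $\xi=(\xi^1,\dots,\xi^{\ell+1})$ are uniform in $[-\delta,\delta]$, and independent of each other and of the input $X$. An \emph{unperturbed} network has $\xi=0$. We assume $m\ge2$. The set $\Sigma$ lies in the union of the zero sets of the $F_i-F_j$, and a final softmax does not change it.

A \emph{form of level $k$} is a function $g=c+\langle d,h^k\rangle$ with nonrandom coefficients. It is \emph{nontrivial} if $(c,d)\ne0$. We write $B(x,\eps)$ for the closed Euclidean ball and $\osc_Uf=\sup_Uf-\inf_Uf$. Outside Section~\ref{sec:gauss}, the letter $C$ denotes absolute constants that may change from line to line.

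\section{Sums of sigmoids with random biases}\label{sec:layer}
In this section $N\ge1$, $c\in\R$ and $d_1,\dots,d_N\ne0$ are fixed, $\xi$ is uniform in $[-\delta,\delta]^N$, and
\[
\Phi_\xi(v)=c+\sum_{j=1}^Nd_j\,\sigma(v_j+\xi_j),\qquad v\in\R^N.
\]

\subsection{Dominant terms}
For a sign vector $s\in\{\pm1\}^N$, put
\[
c_s=c+\sum_{j\colon s_j=-1}d_j,\qquad a_j^\pm(v)=\log|d_j|\pm v_j,
\qquad\psi(z,\zeta)=\frac1{\e^{-\zeta}+\e^z}.
\]
When $s$ is understood we write $a_j=a_j^{s_j}$. Since $\sigma(z)=1-\sigma(-z)$ and $\sigma(z+\zeta)=\e^z\psi(z,\zeta)$, we have for all $s$ and $v$
\begin{equation}\label{eq:expansion}
\Phi_\xi(v)=c_s+\sum_{j=1}^N\operatorname{sgn}(s_jd_j)\,\e^{a_j(v)}\,\psi(s_jv_j,s_j\xi_j).
\end{equation}
For $|\zeta|\le1$,
\begin{equation}\label{eq:psi}
0<\psi(z,\zeta)\le\e,\qquad|\partial_z\psi(z,\zeta)|\le\e^2\,\e^{-|z|}.
\end{equation}
The size of the largest tail is $T(v)=\max_j|d_j|\e^{-|v_j|}$. Cancellation far below this size is unlikely.

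\begin{lemma}\label{lem:cancel}
For all $v\in\R^N$ and $\tau\ge0$, we have $\prob\{|\Phi_\xi(v)|\le\tau T(v)\}\le11\tau/\delta$.
\end{lemma}

\begin{proof}
Let $i$ attain the maximum in $T(v)$, and fix the other coordinates of $\xi$. Since $\sigma'(z)\ge\e^{-|z|}/4$, the function $\Phi_\xi(v)$ is monotone in $\xi_i$, with derivative at least $T(v)/(4\e)$ in absolute value. The event confines $\xi_i$ to an interval of length at most $8\e\tau$.
\end{proof}

There may be $2^N$ different constants $c_s$, but they have few orders of magnitude. Put $\mu=\log(2N+2)$.

\begin{lemma}\label{lem:scales}
There is a set $\cG\subset\R$ with $0\in\cG$ and $|\cG|\le2N+4$ such that, whenever $c_s\ne0$, some $\gamma\in\cG$ is within $\mu$ of $\log|c_s|$.
\end{lemma}

\begin{proof}
We may assume that some $c_s$ is nonzero. Among the numbers $\log|c_s|$ with $c_s\ne0$, let $\gamma_1$ be the largest, and let $\gamma_{i+1}$ be the largest that is at most $\gamma_i-\mu$. Suppose this process stops at $\gamma_q$, and take $\cG=\{0,\gamma_1,\dots,\gamma_q\}$. It remains to bound $q$.

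Put $M=N+1$ and $u=(|c|,|d_1|,\dots,|d_N|)$. Then $\e^{\gamma_i}=\langle y_i,u\rangle$ for some $y_i\in\{0,\pm1\}^M$. The polyhedron
\[
\{x\in\R_{\ge0}^M\colon\langle y_i-2My_{i+1},x\rangle\ge0\ (i<q),\ \langle y_q,x\rangle=1\}
\]
contains a multiple of $u$ and contains no line, so it has a vertex $x$. This vertex solves a nonsingular integer system with entries at most $2M+1$ in absolute value. Cramer's rule gives $x_j\le M!\,(2M+1)^M\le(2M)^{2M}$. Hence $(2M)^{q-1}\le\langle y_1,x\rangle<(2M)^{2M+1}$, and $q\le2N+3$.
\end{proof}

\subsection{Comparison with hyperplanes}
Let $\Gamma$ be the indexed family of affine functions on $\R^N$ consisting of
\begin{equation}\label{eq:Gamma}
v_j,\qquad a_j^\pm-a_i^\pm\quad(i\ne j),\qquad a_j^\pm-\gamma\quad(\gamma\in\cG),
\end{equation}
with all choices of signs. It does not depend on $\xi$, and $|\Gamma|\le13N^2$. Define the weight $\omega(z)=\min\{1,\e^{4\mu-|z|}\}$, which has integral $8\mu+2\le10\mu$. The next result says that the zero set of $\Phi_\xi$ rarely meets a connected set unless many of the hyperplanes $\{\lambda=z\}$, $\lambda\in\Gamma$, meet it too.

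\begin{proposition}\label{prop:comparison}
For every nonempty compact connected set $U\subset\R^N$,
\[
\prob\{\Phi_\xi\text{ has a zero in }U\}\le\frac{82}\delta\sum_{\lambda\in\Gamma}\int_{\lambda(U)}\omega(z)\,\mathrm dz.
\]
\end{proposition}

\begin{proof}
Write $W_\lambda$ for the integrals and $W$ for their sum. We may assume $W<1$. Fix $v^\circ\in U$.

Suppose that $u=\pm\lambda+\alpha$, where $\lambda\in\Gamma$, $\alpha$ is a constant with $|\alpha|\le4\mu-1$, and $u(v^\circ)\le0$. We claim that
\begin{equation}\label{eq:osc}
u\le1\text{ on }U,\qquad\osc_U\e^u\le\e\,W_\lambda.
\end{equation}
Indeed, $\omega(\lambda)=1$ wherever $0\le u\le1$. As $u(U)$ is an interval and $W_\lambda<1$, this proves the first assertion. Wherever $u\le1$ we have $\e^u\le\e\,\omega(\lambda)$, and integration over $u(U)$ proves the second.

Choose $s$ with $s_jv_j^\circ\le0$ for all $j$, and let $i$ maximise $a_i(v^\circ)$. Then $T:=T(v^\circ)=\e^{a_i(v^\circ)}$. We normalise~\eqref{eq:expansion} in one of two ways.

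\emph{Case 1: $|c_s|\le T$.} Put $G=\e^{-a_i}\Phi_\xi$. The exponents in its expansion are $u_j=a_j-a_i$ and, if $c_s\ne0$, also $u_0=\log|c_s|-a_i$. Here $u_i=0$, and~\eqref{eq:osc} applies to the others, using Lemma~\ref{lem:scales} for $u_0$.

\emph{Case 2: $|c_s|>T$.} Put $T'=\max\{T,|c_s|/(8N)\}$ and $u_j=a_j-\log T'$. Some $\gamma\in\cG$ is within $\mu+\log(8N)\le4\mu-1$ of $\log T'$, so~\eqref{eq:osc} applies to every $u_j$. If $T'>T$, the sum in~\eqref{eq:expansion} has absolute value at most $\e^2NT'<|c_s|$ on $U$, and there is no zero. Otherwise put $G=\Phi_\xi/T$, whose first term is constant.

In both cases $G(v^\circ)=\Phi_\xi(v^\circ)/T$. By~\eqref{eq:psi} and~\eqref{eq:osc}, the term $\e^{u_j}\psi(s_jv_j,s_j\xi_j)$ differs on $U$ from its value at $v^\circ$ by at most
\[
\e\osc_U\e^{u_j}+\e^2W_{v_j}.
\]
Different terms use different members of $\Gamma$, so $|G-G(v^\circ)|\le\e^2W$ on $U$. A zero in $U$ therefore forces $|\Phi_\xi(v^\circ)|\le\e^2WT$. Lemma~\ref{lem:cancel} and $11\e^2<82$ finish the proof.
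\end{proof}

\section{Tubular neighbourhoods of piecewise algebraic sets}\label{sec:trees}
A random vector $X$ with a density is \emph{$\beta$-spread} if $\prob\{X\in E\}\le\beta r$ whenever the Borel set $E$ meets all lines of some fixed direction in measure at most $r$. By Fubini's theorem, $\mathcal N(p,\varsigma^2I_n)$ is $(1/\varsigma)$-spread and the uniform distribution on $B(p,\rho)$ is $(\sqrt n/\rho)$-spread.

\begin{definition}
A \emph{rule} is a finite decision tree in which each internal node tests the sign ($-$, $0$ or $+$) of a polynomial on $\R^n$, and each leaf carries a polynomial or the failure symbol $\bot$. For $x\in\R^n$, let $\cQ_x$ be the set of nonconstant polynomials tested along the path of $x$, and let $G_x$ be the label of its leaf. The rule has \emph{degree} at most $D$ if all its polynomials do. It has \emph{size} at most $M$ if, as $x$ runs over any one line, the sets $\cQ_x$ contain at most $M$ distinct polynomials in total.
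\end{definition}

We use two operations on rules. Running several rules in succession at most adds their sizes. Appending at most $r$ tests at every leaf gives size at most
\begin{equation}\label{eq:append}
M+r(2MD+1),
\end{equation}
because $M$ polynomials divide a line into at most $2MD+1$ points and intervals, on each of which the path is constant.

\begin{proposition}\label{prop:tree}
For a rule of degree at most $D$ and size at most $M$, and a $\beta$-spread $X$,
\[
\prob\{\text{some }Q\in\cQ_X\text{ has a zero in }B(X,\eps)\}\le128\sqrt n\,MD^2\beta\eps.
\]
\end{proposition}

\begin{proof}
Suppose that $Q(x)\ne0$ and that $Q$ has a zero in $B(x,\eps)$. Expand $Q(x+y)/Q(x)=1+\sum_{k\ge1}Q_k(y)$ into homogeneous parts. There are $k\ge1$ and a unit vector $u$ with $|Q_k(u)|\ge(2\eps)^{-k}$, since otherwise the sum would have absolute value less than $1$ on the ball.

Let $Y$ be a standard Gaussian vector. Given its projection to $u^\perp$, the quotient $Q_k(Y)/Q_k(u)$ is a monic polynomial of degree $k$ in $\langle Y,u\rangle$. By P\'olya's inequality~\cite[\S\S5.2--5.3]{Ran}, such a polynomial has absolute value at most $8^{-k}$ only on a real set of measure at most $4/8$. This set has Gaussian measure less than $1/4$. Also $\prob\{\|Y\|>2\sqrt n\}\le1/4$. With probability at least $1/2$, the direction $y=Y/\|Y\|$ therefore satisfies
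\[
|Q_k(y)|\ge(32\sqrt n\,\eps)^{-k}.
\]
Factor $Q(x+zy)/Q(x)=\prod_l(1-z/z_l)$ over $\mathbb C$. Then $|Q_k(y)|\le(D/\min_l|z_l|)^k$, so some $|z_l|$ is at most $r=32\sqrt n\,D\eps$.

For a fixed direction $y$, let $E_y$ be the set of $x$ for which some $Q\in\cQ_x$ with $Q(x)\ne0$ has such a complex zero. A line of direction $y$ meets $E_y$ in measure at most $2rMD$, so $\prob\{X\in E_y\}\le2\beta rMD$. Almost every $x$ in the event of the proposition lies in $E_y$ for at least half of all directions. Averaging over $y$ gives the bound $4\beta rMD$.
\end{proof}

\section{Tubular neighbourhoods of deep networks}\label{sec:deep}

\subsection{The average over the biases}
Proposition~\ref{prop:comparison} can be iterated because it makes no assumption on the shape or diameter of $U$.

\begin{theorem}\label{thm:average}
Let $\eps>0$, and suppose that $\prob\{\dist(X,H)\le\eps\}\le\kappa$ for every affine hyperplane $H\subset\R^n$. Then, for arbitrary real weights and biases and with $C_0=11000$,
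\[
\prob_{X,\xi}\{\dist(X,\Sigma)\le\eps\}\le\binom m2\,\kappa\prod_{k=1}^\ell\frac{C_0\,n_k^2\log(2n_k+2)}\delta.
\]
\end{theorem}

\begin{proof}
Let $\kappa_k$ be the supremum, over nontrivial forms $g$ of level $k$, of the probability that $g$ has a zero in $B(X,\eps)$. Then $\kappa_0\le\kappa$.

Let $g$ have level $k\ge1$, and discard the units with coefficient zero. If none remain, $g$ has no zeros. Otherwise $g=\Phi_{\xi^k}\circ v^k$ with $N\le n_k$. Condition on $X,\xi^1,\dots,\xi^{k-1}$ and apply Proposition~\ref{prop:comparison} to $U=v^k(B(X,\eps))$. By Tonelli's theorem, the probability of a zero is at most
\[
\frac{82}\delta\sum_{\lambda\in\Gamma}\int_\R
\prob\{\lambda\circ v^k-z\text{ has a zero in }B(X,\eps)\}\,\omega(z)\,\mathrm dz.
\]
Each $\lambda\circ v^k-z$ is a form of level $k-1$, and it is nontrivial for all but at most one $z$. Hence $\kappa_k\le82\cdot13\cdot10\,n_k^2\log(2n_k+2)\,\kappa_{k-1}/\delta$. Finally, conditional on $\xi^{\ell+1}$, each $F_i-F_j$ is almost surely a nontrivial form of level $\ell$. Sum over the pairs.
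\end{proof}

\subsection{An exponentially small exceptional set}
To replace the factors $1/\delta$ by logarithms, we use the biases only to exclude extreme cancellation. The remaining estimate comes from the randomness of $X$.

\begin{theorem}\label{thm:main}
Let $X$ be $\beta$-spread and let $\Lambda\ge\max\{2,\log(w/\delta)\}$. For $1\le k\le\ell$, put $\nu_k=1$ if all entries of $A^{k+1}$ are at most $\e^\Lambda$ in absolute value, and $\nu_k=2$ otherwise. With probability at least $1-\e^{-2\Lambda}$ over $\xi$, we have for all $\eps>0$
\[
\prob_X\{\dist(X,\Sigma)\le\eps\}\le\binom m2\Lambda^{c(\ell)}\sqrt n\,\beta\eps\prod_{k=1}^\ell n_k^{\nu_k}+\e^{-\Lambda},
\]
where $c(\ell)$ depends only on the depth.
\end{theorem}

Take a sufficiently large constant $C_1=C_1(\ell)$, and put
\[
\theta=\e^{-C_1\Lambda},\qquad\eta_k=\theta^{2(\ell+1-k)}\quad(0\le k\le\ell),\qquad R=\log(1/\eta_0).
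\]
Write $[z]=\max\{-R,\min\{R,z\}\}$. Call a form of level $k$ \emph{admissible} if $k=0$, or $\nu_k=2$, or $\|d\|_\infty\le2\e^\Lambda$. The next lemma evaluates the truncation $[g]$ by a small rule, although $g$ itself may be arbitrarily large.

\begin{lemma}\label{lem:rule}
Let $g$ be an admissible form of level $k$. For each $\xi$ there is a rule of degree at most $D_k=\Lambda^{O_\ell(1)}$ and size at most $M_k=\Lambda^{O_\ell(1)}\prod_{i\le k}n_i^{\nu_i}$ such that
\[
|G_x(x)-[g(x)]|\le\eta_k\qquad\text{whenever }G_x\ne\bot.
\]
The pairs $(x,\xi)$ with $G_x=\bot$ lie in a Borel set $E(g)$ that satisfies $\prob_\xi\{(x,\xi)\in E(g)\}\le(Cw^2)^k\theta/\delta$ for every $x$.
\end{lemma}

\begin{proof}
For any polynomial $H$, testing $H-R$ and $H+R$ lets a rule output $[H]$. This settles $k=0$, and also the case $d=0$. Otherwise write $g=\Phi_{\xi^k}\circ v^k$ as before. We regard functions of $v$ as functions of $x$, evaluate all inequalities at $x$, and put $\eta=\eta_{k-1}=\theta^2\eta_k$.

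\emph{The previous layer.} Every $\lambda\in\Gamma$ is a form of level $k-1$ whose coefficient vector is a signed sum of at most two rows of $A^k$. It is therefore admissible. If $\nu_k=1$, run the rules for the $v_j$. If $\nu_k=2$, run the rules for all $\lambda\in\Gamma$. Fail if any of them fails. Otherwise denote their outputs by $\tilde\lambda$, and test the sign of each $\tilde\lambda$.

Let $f$ be one of $\exp$, $\sigma(\cdot+\zeta)$ and $\psi(\pm\,\cdot,\zeta)$, where $|\zeta|\le1$. It is holomorphic and bounded by $\e^{O(R)}$ for $|\operatorname{Re}z|\le2R$, $|\operatorname{Im}z|\le1$. By Bernstein's theorem~\cite[Chapter 8]{Tr}, a polynomial $P_f$ of degree $O(R^2)$ approximates it within $\eta_0$ on $[-R-1,R+1]$. The last two functions have bounded derivative and vary by $O(\e^{-R})$ on each half-line beyond $\pm R$. So for these,
\begin{equation}\label{eq:approx1}
|P_f(\tilde\lambda)-f(\lambda)|\le C\eta.
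\end{equation}
In the same way,
\begin{equation}\label{eq:approx2}
|P_{\exp}(\tilde\lambda)-\e^\lambda|\le C\e^u\eta\qquad\text{if }\lambda\le u\text{ and }0\le u\le R.
\end{equation}
These estimates also apply to $-\lambda$, with output $-\tilde\lambda$.

\emph{The case $\nu_k=1$.} Substituting~\eqref{eq:approx1} in the definition of $\Phi_{\xi^k}$ gives a polynomial $H$ with $|H-g|\le CN\e^\Lambda\eta\le\eta_k$. Output $[H]$.

\emph{The case $\nu_k=2$: finding the scale.} Choose $s$ with $s_j\tilde v_j\le0$. Then $s_jv_j\le\eta$, and so $\e^{a_j}\le\e^{2\eta}T$, where $T=T(v^k(x))$. Scan the indices in order, replacing the current index $i$ by $j$ when the output for $a_j-a_i$ is positive. The final index satisfies $a_j\le a_i+N\eta\le a_i+1$ for all $j$.

If $c_s\ne0$, choose $\gamma\in\cG$ within $\mu$ of $\log|c_s|$. Put $a=\gamma$ if $c_s\ne0$ and the output for $a_i-\gamma$ is negative, and $a=a_i$ otherwise. All these choices are determined by signs already tested. By~\eqref{eq:expansion},
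\[
g\e^{-a}=(c_s\e^{-\gamma})\,\e^{\gamma-a}+\sum_j\pm\,\e^{a_j-a}\,\psi(s_jv_j,s_j\xi^k_j),
\]
where the first term is omitted if $c_s=0$. Here $|c_s\e^{-\gamma}|\le2N+2$, and the exponents $\gamma-a$ and $a_j-a$ are at most $2$. Each of these exponents, and also $a$ itself, is either a constant or a member of $\pm\Gamma$. For constants and their exponentials we use exact values. Then~\eqref{eq:approx1} and~\eqref{eq:approx2} give a polynomial $H$ with
\[
|H-g\e^{-a}|\le CN\eta\le\theta,\qquad|H|\le CN.
\]

\emph{Failure.} Test $H\pm2\theta$, and fail if $|H|\le2\theta$. In that event $|g|\le3\theta\e^a$. If $a=a_i$, then $\e^a\le CT$. If $a=\gamma$, then $\e^a\le(2N+2)|c_s|$, so $|g|\le|c_s|/2$. Since $|g-c_s|\le CNT$, it follows that $|c_s|\le CNT$. In both cases, failure implies
\begin{equation}\label{eq:failure}
|g(x)|\le CN^2\theta\,T(v^k(x)).
\end{equation}
Let $E(g)$ be the union of this event and the sets $E(\lambda)$. (If $\nu_k=1$, use only the sets $E(v_j)$.) By Lemma~\ref{lem:cancel}, applied conditionally on the earlier layers, \eqref{eq:failure} has probability at most $CN^2\theta/\delta$. Together with $|\Gamma|\le13w^2$, this proves the bound on $E(g)$.

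\emph{The output.} If the rule has not failed, then $g$ has the sign of $H$ and $|g|\ge\theta\e^a$. Test $\tilde a-u$, where $u=\log(R/\theta)+1\le R-1$. If $\tilde a>u$, then $|g|\ge R$, and we output $R\operatorname{sgn}H$. Otherwise $a\le u+1$, and
\[
|H\,P_{\exp}(\tilde a)-g|\le CNR\eta/\theta\le\eta_k.
\]
In this case output $[H\,P_{\exp}(\tilde a)]$.

\emph{Degree and size.} The degree is at most $CR^2D_{k-1}$. We run at most $13n_k^{\nu_k}$ earlier rules. By~\eqref{eq:append}, each has size at most $CM_{k-1}D_{k-1}$ after its sign test is appended. At most five further tests follow, so the total size is at most $Cn_k^{\nu_k}M_{k-1}D_{k-1}^2$. Since $R=O_\ell(\Lambda)$ and $\Lambda\ge2$, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditional on $\xi^{\ell+1}$, each $g=F_i-F_j$ is an admissible form of level $\ell$. The sets $E(g)$ are jointly measurable in all the biases, since the construction of $\cG$ is Borel in $(c,d)$. Call $(x,\xi)$ \emph{bad} if, for some pair, it lies in $E(g)$ or satisfies $|g(x)|\le3\eta_\ell$. Because of the output biases, the latter event has probability at most $3\eta_\ell/\delta$. For $C_1$ large, every $x$ is thus bad with probability at most $\e^{-3\Lambda}$. By Markov's inequality,
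\[
\prob_X\{(X,\xi)\text{ is bad}\}\le\e^{-\Lambda}
\]
outside a set of $\xi$ of probability $\e^{-2\Lambda}$.

Fix such a $\xi$. At every leaf of the rule for $g$ that does not fail, append the tests $G_x\pm2\eta_\ell$. Suppose that $x$ is not bad and that no $Q\in\cQ_x$ vanishes in $B(x,\eps)$. Then $|G_x(x)|>2\eta_\ell$, and every $y$ in this ball follows the same path as $x$. Hence $|G_y(y)|>2\eta_\ell$ and $g(y)\ne0$. Now apply Proposition~\ref{prop:tree} and sum over the pairs.
\end{proof}

\subsection{Lower bounds}
The usual folding construction~\cite{MPCB} survives the perturbation, and shows that the exponent $\nu_k=1$ is optimal.

\begin{proposition}\label{prop:sharp}
Let $n=1$, $m=2$, $P=n_1\cdots n_\ell$, and let $X$ be uniform in $[0,1]$. There is a network with weights at most $25w$ in absolute value such that, for every $\xi$ and every $\eps\le0.3/(25^\ell P)$, we have $\prob_X\{\dist(X,\Sigma)\le\eps\}\ge2P\eps$.
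\end{proposition}

\begin{proof}
For $N=n_k$, put
\[
\phi_k(y)=\frac54\Bigl(\sum_{j=1}^N(-1)^{j-1}\sigma\bigl(10((N+1)y-j)+\xi_j^k\bigr)-\frac1{10}\Bigr).
\]
At the points $(i+\frac12)/(N+1)$, $0\le i\le N$, the sum is alternately within $1/10$ of $0$ and of $1$. So $[0,1]$ contains $N$ intervals with disjoint interiors that $\phi_k$ maps onto $[0,1]$, taking endpoints to endpoints. Also $|\phi_k'|\le25N$. The composition $f=\phi_\ell\circ\cdots\circ\phi_1$ has $P$ such intervals and Lipschitz constant at most $25^\ell P$. Take the scores $10f-5$ and $0$, before adding $\xi^{\ell+1}$. Each interval then contains a point of $\Sigma$ at which $0.3\le f\le0.7$, together with its $\eps$-neighbourhood.
\end{proof}

For the worst case we use the following result of~\cite[Theorem 1.1 and \S5.1]{tau}: no polynomial in $krt$ bounds the number of distinct real roots of all nonzero real polynomials
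\begin{equation}\label{eq:sps}
p=\sum_{i=1}^k\prod_{j=1}^rp_{ij},\qquad\text{each $p_{ij}$ having at most $t$ monomials.}
\end{equation}

\begin{theorem}\label{thm:worst}
No polynomial in $w$ bounds the number of sign changes of all unperturbed networks with one input and three hidden layers of width at most $w$. Consequently, there is no bound $\prob\{\dist(X,\Sigma)\le\eps\}\le w^{O(1)}\eps/\rho$ for all such networks and $X$ uniform in $[-\rho,\rho]$, even if their zeros are regular.
\end{theorem}

\begin{proof}
Let $p$ in~\eqref{eq:sps} have $Z$ distinct real roots. After a reflection, at least $(Z-1)/2$ of them are positive. After a change of sign, $p$ is positive in at least half of the gaps between these. For small $\eta>0$, the function $p(\e^x)-\eta$ then has at least $(Z-3)/2$ sign changes in a compact interval $I$. It suffices to approximate $p(\e^x)$ arbitrarily well on $I$ with widths polynomial in $krt$.

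First, $\e^B\sigma(ax-B)\to\e^{ax}$ as $B\to\infty$. So one layer of width $krt$ approximates all the $p_{ij}(\e^x)$. Next, choose $b$ with $\sigma^{(i)}(b)\ne0$ for all $i\le r$. The $i$-th divided difference of $a\mapsto\sigma(b+ay)$ at $0,\alpha,\dots,i\alpha$ tends to $\sigma^{(i)}(b)y^i/i!$ as $\alpha\to0$, locally uniformly in $y$. Thus $r+1$ units approximate all polynomials in $y$ of degree at most $r$; see also~\cite{Pi}.

For the products we use a familiar form of Newton's identities. Let $S$ and $E$ be the Taylor polynomials of degree $r$ of $\log(1+y)$ and $\e^y$. Then
\[
E\Bigl(\sum_{j=1}^rS(zy_j)\Bigr)\equiv\prod_{j=1}^r(1+zy_j)\pmod{z^{r+1}}.
\]
The left side has degree at most $r^2$ in $z$. Its coefficient $y_1\cdots y_r$ of $z^r$ is therefore a fixed linear combination of its values at $z=0,\dots,r^2$. A second layer of width $kr(r+1)$ supplies the sums, and a third of width $k(r^2+1)(r+1)$ applies $E$ to them.

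By Sard's theorem, a small change of the output bias makes all zeros regular and preserves the sign changes. Finally, take $I\subset(-\rho,\rho)$. For small $\eps$, each zero in $I$ contributes $\eps/\rho$ to the tube probability.
\end{proof}

\subsection{The Gauss map of a deep network}\label{sec:gauss}
We now adopt the hypotheses of the conjecture in~\cite[\S4.2]{LL}. The network is unperturbed, and for some positive integer $q$ the matrices $qA^1,\dots,qA^\ell$ have integer entries of absolute value at most $L$. Constants in this subsection depend on $n,\ell,L$.

\begin{theorem}\label{thm:gauss}
Let $f=\langle d,h^\ell\rangle$ with $\|d\|_\infty\le1$ and arbitrary biases, and let $\Lambda\ge\max\{2,\log w\}$. For all $(c,u)\in\R\times S^{n-1}$ outside a set of measure $\e^{-\Lambda}$,
\[
|\{x\in\R^n\colon f(x)=c,\ \nabla f(x)\in\R u\}|\le\Lambda^C(n_1\cdots n_\ell)^n.
\]
\end{theorem}

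\begin{proof}
Rescale $x$ so that $A^1$ has integer entries bounded by $L$. This preserves normal directions. Call a quantity \emph{moderate} if it is at most $\e^{O(\Lambda)}$. Derivatives of $f$ of any fixed order are moderate on $\R^n$. Put $\tau=\e^{-C_2\Lambda}$ with $C_2$ large.

\emph{Small gradients.} Call a first-layer unit active at $x$ if $|v_j^1(x)|\le R$. Replacing the other units by $0$ or $1$ gives one of $O(n_1^n)$ truncated networks. For a suitable $R=O(C_2\Lambda)$, this changes $f(x)$ and $\nabla f(x)$ by at most $\tau^2$. The truncated network is a function $\phi$ of $r\le n$ active preactivations with independent rows, and these lie in $[-R,R]^r$. Only finitely many integer matrices occur in this change of coordinates. Hence $\phi$ has moderate derivatives, and gradients in the two coordinate systems are comparable.

We use Yomdin's quantitative Sard theorem~\cite{Yo} in the following form. If the derivatives of $\phi$ up to order $2n$ are bounded by $M\ge1$ on $[-R,R]^r$, then $\phi(\{\|\nabla\phi\|\le C\tau\})$ is covered by $O(R^nM\tau^{-1/2})$ intervals of length $\tau$. For $C_2$ large, it follows that $\|\nabla f\|>\tau$ on $\{f=c\}$ for all $c$ outside a set of measure $\e^{-2\Lambda}/|S^{n-1}|$.

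\emph{Localisation.} Only levels $|c|\le w$ are attained. For these, discard the $u$ within $\tau$ of a proper subspace spanned by rows of $A^1$. This costs measure $O(w^{n+1}\tau)\le\e^{-2\Lambda}$. At any point of a remaining fibre, $u$ is within $\tau$ of the span of the active rows, so these rows span $\R^n$. The point therefore lies in a fixed union $\Omega$ of at most $n_1^n$ parallelepipeds of volume $O(R^n)$.

\emph{Non-degeneracy.} Consider $\Psi(x,z)=(f(x),z\nabla f(x))$ on $\Omega\times[-2/\tau,2/\tau]$, a set of moderate volume. By the area formula, the image of $\{|\det\mathrm d\Psi|\le\e^{-C_3\Lambda}\}$ has measure at most $\e^{-2\Lambda}$ if $C_3$ is large. After discarding a further set of $(c,u)$ of this measure, there is $\alpha\in[1,2]$ such that $(c,\alpha u)$ avoids the image. The three discarded sets have total measure at most $\e^{-\Lambda}$.

Every point of the fibre now gives a solution of $\Psi=(c,\alpha u)$ at which $\|\mathrm d\Psi^{-1}\|$ is moderate. The second derivatives of $\Psi$ are also moderate. By the contraction proof of the inverse function theorem, there are $\varrho,\eta>0$ with moderate reciprocals and the following properties. The $\varrho$-balls about these solutions are disjoint. Any map within $\eta$ of $\Psi$ in the $C^1$ norm on one such ball takes the value $(c,\alpha u)$ at a non-degenerate point of it. We may also assume that all preactivations vary by at most $1$ on each ball.

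\emph{Counting.} Put $R'=C_4\Lambda$. Given a point $x$ of the fibre, go through the layers in order. Replace each activation by $0$ or $1$ if its already approximated input at $x$ is below $-R'$ or above $R'$. Otherwise replace it by a fixed polynomial of degree $O(\Lambda^2)$ that is within $\e^{-R'}$ of $\sigma$ in $C^2([-R'-2,R'+2])$. The result is a polynomial $f_x$ of degree $D=\Lambda^{O(1)}$. By the chain rule, its $C^2$ distance from $f$ on $B(x,\varrho)$ is at most $\e^{C\Lambda-R'}$, with $C$ independent of $C_4$. For $C_4$ large, the system $f_x=c$, $z\nabla f_x=\alpha u$ thus has a non-degenerate solution in the corresponding ball.

Given the earlier choices, those in layer $k$ depend on the signs of $2n_k$ polynomials of degree at most $D$ in $n$ variables. These have $O((n_kD)^n)$ sign patterns~\cite{PR}. So at most $\Lambda^{O(1)}(n_1\cdots n_\ell)^n$ polynomials $f_x$ occur. By B\'ezout's theorem, each accounts for at most $D^{n+1}$ points of the fibre.
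\end{proof}

\section{Robustness}\label{sec:robustness}
We can now prove the two estimates stated in the introduction.

\begin{corollary}\label{cor:condition}
Let $X$ be uniform in $B(p,\rho)$ or distributed as $\mathcal N(p,\varsigma^2I_n)$, and let the weights and biases be arbitrary. Then~\eqref{eq:intro-average} holds for every $t>0$, with the probability taken over $X$ and $\xi$. Moreover, let $\Lambda$ and $\nu_k$ be as in Theorem~\ref{thm:main}. With probability at least $1-\e^{-\Lambda}$ over $\xi$,
\[
\prob_X\{\mC_p(X)>t\}\le\binom m2(\Lambda+\log t)^{c(\ell)}\,\frac nt\prod_{k=1}^\ell n_k^{\nu_k}
\qquad\text{for all }t\ge1.
\]
\end{corollary}

\begin{proof}
In the uniform case, $\mC_p(X)>t$ implies $\dist(X,\Sigma)\le\rho/t$. Theorem~\ref{thm:average} with $\kappa=2\sqrt n/t$ gives~\eqref{eq:intro-average}. This bound is independent of $\rho$, and an isotropic Gaussian is a mixture of uniform distributions on concentric balls~\cite[\S5.1]{LL}. So it holds in the Gaussian case too.

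For the second assertion, apply Theorem~\ref{thm:main} with each $\Lambda_j=\Lambda+j$, $j\ge0$. The exponents $\nu_k$ do not increase with $j$, and the exceptional probabilities sum to at most $\e^{-\Lambda}$. Given $t$, take $j=\lceil\log t\rceil$, so that $\e^{-\Lambda_j}\le1/t$. In the uniform case use $\eps=\rho/t$. In the Gaussian case, $\|X-p\|\le\varsigma(\sqrt n+\sqrt{2\Lambda_j})$ except with probability $\e^{-\Lambda_j}$, and we take $\eps$ to be this radius divided by $t$. In both cases $\beta\eps\le2\Lambda_j\sqrt n/t$. The result follows after enlarging $c(\ell)$.
\end{proof}

The exceptional set may depend on the weights and on the distribution of $X$, but the bound on its probability does not. Since $\tanh z=2\sigma(2z)-1$, the corollary also covers $\tanh$ networks with $\delta\le1/2$.

\section{Conclusions}\label{sec:conclusions}
At fixed depth, and for any choice of weights, tubes around the decision boundary of a sigmoid network obey polynomial bounds outside an exponentially small set of biases. For weights of polynomial size, the product of the widths gives the correct order up to logarithmic factors.

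\subsection{Worst-case bounds}
The networks in Theorem~\ref{thm:worst} use unbounded weights, so they do not contradict the conjecture of Lezeau and Lotz. Theorem~\ref{thm:gauss} shows that a counterexample by a power of the widths could involve only a very small set of levels and directions. Whether one exists remains open.

\subsection{Unbounded weights}
We do not know the best exponent in Theorem~\ref{thm:main} for unbounded weights. It lies between $1$ and $2$, and the loss comes from comparing all pairs of units in~\eqref{eq:Gamma}. We also do not know whether the expected Betti numbers of the decision regions are polynomial in the widths, uniformly in the weights, when $n\ge2$. Tube volumes do not control the number of arbitrarily small components, so this would need a further idea.

\end{document}
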